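\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}_\rho}

\begin{document}

\title[Minimality of radial $(\rho,n)$-harmonic mappings]{A short proof of the minimality of radial $(\rho,n)$-harmonic mappings between annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kalaj's theorem on homeomorphisms of least $(\rho,n)$-energy between spherical annuli in $\R^n$, $n\ge3$, which extends a theorem of Iwaniec and Onninen. A mapping is split into its modulus and its direction, and the integrand becomes a function of two real variables. The sign of one second derivative of this function yields both the range in which the radial mapping is minimal and the range in which it is not. Uniqueness reduces to two elementary facts on $1$-Lipschitz maps. We also correct two constants in the original statement.
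\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge3$ and $R,R_*>1$, and consider the annuli $\A=\{x\in\R^n:1<|x|<R\}$ and $\A_*=\{y\in\R^n:1<|y|<R_*\}$. Every pair of spherical annuli takes this form after scaling. A positive continuous function $\rho$ on $[1,R_*]$ is called a \emph{regular metric} if $\rho(s)s^n\ge\rho(1)$ for all $s$. The $(\rho,n)$-energy of $h:\A\to\A_*$ is
\[
\E[h]=\int_\A\rho(|h(x)|)\,\|Dh(x)\|^n\,dx,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. We call $h$ \emph{admissible} if it is an orientation preserving homeomorphism of $\A$ onto $\A_*$ of class $\W^{1,n}$, with $|h(x)|\to1$ as $|x|\to1$ and $|h(x)|\to R_*$ as $|x|\to R$. The problem is to decide when a radial mapping has the least energy among admissible ones.

In the plane this problem was solved by Astala, Iwaniec and Martin \cite{AIM}, and for radial metrics by Kalaj \cite{K2}; see also \cite{MM}. It is tied to the conjecture of Nitsche \cite{N}, proved in \cite{IKO}. For $n\ge3$, Iwaniec and Onninen \cite{IO} treated $\rho\equiv1$ and $\rho(s)=s^{-n}$. They discovered that radial symmetry breaks down when $n\ge4$ and $\A_*$ is too thick. Kalaj \cite{K} extended their results to regular metrics. His proof takes from the memoir \cite{IO} three integral estimates, two algebraic inequalities and an inequality for spherical homotheties. For uniqueness it refers to an analysis of the Cauchy--Green tensor in the same memoir.

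We prove Kalaj's theorem (Theorem~\ref{main}; its constants are discussed in Remark~\ref{constants}) without quoting any of these results. The only tool beyond calculus and basic facts on Sobolev functions is the integral formula for the degree. The simplification has two sources.

First, we measure $h$ by the gradients of $\log|h|$ and $h/|h|$, in place of the normal and tangential derivatives of $h$. In the case of equality the modulus and the direction then decouple, and each is determined by a Lipschitz bound. No differential system has to be solved, and no rigidity theorem of Liouville type is needed.

Second, we regard the integrand as a function $F(p,v)$, where $v$ bounds the Jacobian of the direction. This function is convex in $p$, and in $v$ it is first concave and then convex. Its tangent lines give the lower bound. Its concave part gives the symmetry breaking by Jensen's inequality, with no second variation and no auxiliary radial minimization problem.

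The strategy of bounding the integrand from below by free Lagrangians is that of \cite{IO}. The identities of Lemma~\ref{free}, the inequalities of Lemma~\ref{tangent} and the competitor in part b) also come from there, and we reprove what we need. The splitting into modulus and direction was used for an $(n-1)$-energy by Kalaj \cite{K3} and by Chen and Kalaj \cite{CK}. The latter paper also breaks the symmetry by a concavity argument, in the form of Minkowski's inequality. Logarithmic coordinates were used for the planar problem in \cite{MM}.

\subsection{The $(\rho,n)$-energy on a cylinder}
Put $m=n-1$, $T=\log R$ and $U=\log R_*$. Let $\Sp$ be the unit sphere of $\R^n$ and $\omega_m$ its area. The map $(t,\xi)\mapsto e^t\xi$ identifies the cylinders $Z=(0,T)\times\Sp$ and $Z_*=(0,U)\times\Sp$ conformally with $\A$ and $\A_*$, and orients them. Writing
\[
h(e^t\xi)=e^{u(t,\xi)}\,\Theta(t,\xi),\qquad|\Theta|=1,
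\]
we replace $h$ by $f=(u,\Theta):Z\to Z_*$. Set
\[
p=|\nabla u|,\qquad q=\frac{\|D\Theta\|}{\sqrt m},\qquad w(s)=\rho(e^s)e^{ns},\qquad F(p,v)=\big(p^2+m\,v^{2/m}\big)^{n/2}.
\]
Since $\|Dh\|=e^{u-t}(p^2+mq^2)^{1/2}$ and $dx=e^{nt}\,dt\,d\xi$, we have
\begin{equation}\label{energy}
\E[h]=\int_Z w(u)\,F(p,q^m).
\end{equation}
Regularity of $\rho$ means that $\min w=w(0)=\rho(1)$.

Let $J_f$ be the Jacobian of $f$, and $j=\det D_\xi\Theta$ the Jacobian of $\Theta(t,\cdot):\Sp\to\Sp$. In orthonormal frames, $\nabla u$ is the first row of $Df$ and $D\Theta$ consists of the other $m$ rows. Hadamard's inequality and the inequality of arithmetic and geometric means give
\begin{equation}\label{hadamard}
J_f\le p\,q^m,\qquad j\le\big(\|D_\xi\Theta\|^2/m\big)^{m/2}\le q^m.
\end{equation}

\section{Radial solutions to the generalized $n$-harmonic equation}

For a radial mapping $f=(u(t),\xi)$ the integrand in \eqref{energy} is $w(u)(\dot u^2+m)^{n/2}$. It does not involve $t$, so its extremals have the first integral
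\[
w(u)\,(1-\dot u^2)\Big(1+\frac{\dot u^2}{m}\Big)^{\frac{n-2}2}=c.
\]
With $H(e^t)=e^{u(t)}$, this is the characteristic equation $\mathcal L[H]=c$ of \cite{K}. Put
\[
k(\sigma)=(\sigma^2+m)^{\frac{n-2}2},\qquad\gamma=k(0)\,c.
\]
The function $k(\sigma)(\sigma^2-1)$ has derivative $n\sigma(\sigma^2+1)(\sigma^2+m)^{(n-4)/2}$, so it increases from $-k(0)$ to $\infty$ on $[0,\infty)$. Hence for each $c\le\rho(1)$ (the Nitsche bound) there is a unique continuous function $\eta:[0,U]\to[0,\infty)$ with
\begin{equation}\label{char}
w\,k(\eta)\,(1-\eta^2)=\gamma.
\end{equation}
Define
\[
G(s)=\int_0^s\frac{dr}{\eta(r)},\qquad R(c,R_*)=e^{G(U)}.
\]
The number $R(c,R_*)$ is finite for $c<\rho(1)$. It is continuous and strictly increasing in $c$, and tends to $1$ as $c\to-\infty$. If $R=R(c,R_*)$, that is $G(U)=T$, then $u_c=G^{-1}$ is a $C^1$ homeomorphism of $[0,T]$ onto $[0,U]$ with $\dot u_c=\eta(u_c)$. The radial $(\rho,n)$-harmonic mapping is the admissible mapping
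\[
h_c(e^t\xi)=e^{u_c(t)}\xi.
\]

It remains to define the critical values of $c$. For $\sigma\ge1$ let
\[
a(\sigma)=\frac{k(\sigma)(\sigma^2-1)}{\sigma^n},\qquad\text{so that}\qquad
a'(\sigma)=\frac{n(\sigma^2+m)^{\frac{n-4}2}}{\sigma^{n+1}}\big(m-(n-3)\sigma^2\big).
\]
We have $a(1)=0$ and $a(\infty)=1$. If $n=3$, then $a<1$ everywhere, and we put $\kappa_3=\infty$. If $n\ge4$, then $a$ increases up to $\sigma_n=\sqrt{m/(n-3)}$ and decreases afterwards, so $a(\kappa_n)=1$ for exactly one $\kappa_n\in(1,\sigma_n)$. In all dimensions,
\begin{equation}\label{kappa}
a(\sigma)\le1\quad\text{and}\quad(n-3)\sigma^2<m\qquad\text{if }1\le\sigma\le\kappa_n.
\end{equation}
Set
\[
c_\diamond=\rho(1),\qquad c^\diamond=-\rho(1)\,(n-1)^{-\frac{n-2}2}\kappa_n^n\qquad(c^\diamond=-\infty\text{ if }n=3).
\]
For $n\ge4$ and $c\ge c^\diamond$, equation \eqref{char} gives $k(\eta)(\eta^2-1)\le\kappa_n^n=k(\kappa_n)(\kappa_n^2-1)$. Thus, for every $n\ge3$,
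\begin{equation}\label{range}
1<\eta\le\kappa_n\qquad\text{if }c^\diamond\le c<0.
\end{equation}

\section{The main result}

\begin{theorem}\label{main}
Let $\rho$ be a regular metric, let $c\le c_\diamond$, and suppose that $R=R(c,R_*)$ is finite.

a) If $c\ge c^\diamond$, then every admissible $h$ satisfies
\[
\E[h]\ge\E[h_c].
\]
Equality holds if and only if $h=\mathcal Th_c$ for a rotation $\mathcal T$ of $\R^n$.

b) Let $n\ge4$ and $M=\max_{1\le s\le R_*}\rho(s)s^n$. If
\begin{equation}\label{thick}
c<-\frac{2M}{n-2}\Big(\frac{n-2}{n-3}\Big)^{n/2},
\end{equation}
then some admissible mapping has smaller energy than $h_c$.
\end{theorem}

In terms of the radii, a) covers all pairs of annuli with $R(c^\diamond,R_*)\le R\le R(c_\diamond,R_*)$. In \cite{K} this range is written as $H_{c_\diamond}(R)\le R_*\le H_{c^\diamond}(R)$.

\begin{remark}\label{constants}
This is \cite[Theorem~3.1]{K}, with two constants adjusted to what the argument there establishes.
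\begin{itemize}
\item The lower bound in a) is printed as $c\ge-\rho(1)\kappa_n^n$, which is the correct bound for $\gamma$ but not for $c$. The proof in \cite{K} requires $a(\eta)\le1$, and this is the condition $c\ge c^\diamond$. With the printed bound the statement is false. Indeed, take $\rho(s)=s^{-n}$, $c=-1$ and $n\ge7$. The printed bound holds because $\kappa_n>1$. But \eqref{thick} holds too, because $M=1$ and $\frac2{n-2}\big(\frac{n-2}{n-3}\big)^{n/2}\le\frac25e^{7/8}<1$. For $n=4,5,6$ we make no claim about the values of $c$ between the two bounds.
\item Condition \eqref{thick} is printed with $\rho(R_*)R_*^n$ in place of $M$. The two agree when $\rho(s)s^n$ is non-decreasing. This hypothesis is announced in the introduction of \cite{K}, and the proof of b) there uses it through the monotonicity of $\eta$. For other regular metrics we prove b) only with $M$.
\end{itemize}
\end{remark}

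The proof rests on two lemmas. We write $\langle g\rangle$ for the mean value of a function $g$ over $Z$, whose volume is $\omega_mT$.

\begin{lemma}\label{free}
If $h$ is admissible and $B$ is continuous on $[0,U]$, then
\[
\langle B(u)\,u_t\rangle=\langle B(u)\,J_f\rangle=\frac1T\int_0^UB(s)\,ds,\qquad\langle j\rangle=1.
\]
\end{lemma}

\begin{proof}
For almost every $\xi$ the function $u(\cdot,\xi)$ is absolutely continuous and runs from $0$ to $U$. This gives the value of $\langle B(u)u_t\rangle$.

For the rest we use the degree formula (see \cite[Chapter~5]{FG}): if $g:Z\to Z_*$ is continuous, proper and of class $\W^{1,n}$, and $\varphi$ is bounded and continuous, then
\[
\int_Z\varphi(g)\,J_g=\deg g\int_{Z_*}\varphi.
\]
(For compactly supported $\varphi$ this follows from the smooth case by mollifying $g$ on the annulus, since the mollifications converge locally uniformly and their Jacobians converge in $L^1_{\rm loc}$. Dominated convergence gives the general case.)

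Taking $g=f$, which has degree $1$, and $\varphi=B$, we obtain the value of $\langle B(u)J_f\rangle$. Next take $g=(Ut/T,\Theta)$ and $\varphi=1$. Linear interpolation of the first components is a proper homotopy from $f$ to $g$, so $\deg g=1$. Since $J_g=(U/T)\,j$, we get $\langle j\rangle=1$.
\end{proof}

The one computation we need about $F$ is the following. For $v=q^m>0$,
\[
F_v=n\,(p^2+mq^2)^{\frac{n-2}2}q^{3-n},\qquad\frac{\partial}{\partial q}\log F_v=\frac{mq^2-(n-3)p^2}{q\,(p^2+mq^2)}.
\]
Therefore
\begin{equation}\label{sign}
F_{vv}\ \text{ has the sign of }\ mq^2-(n-3)p^2.
\end{equation}

\begin{lemma}\label{tangent}
Let $p,q\ge0$. If $\sigma\ge0$, then
\begin{equation}\label{tp}
F(p,q^m)\ge k(\sigma)\big[m(1-\sigma^2)\,q^n+n\sigma\,p\,q^m\big].
\end{equation}
If $1\le\sigma\le\kappa_n$, then
\begin{equation}\label{tv}
F(p,q^m)\ge k(\sigma)\big[(\sigma^2-1)(p/\sigma)^n+n\sigma^{-1}p\,q^m\big].
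\end{equation}
Both are equalities when $p=\sigma q$. When $p\ne\sigma q$, inequality \eqref{tp} is strict, and \eqref{tv} is strict provided $q>0$.
\end{lemma}

\begin{proof}
The right side of \eqref{tp} is the tangent line at $p=\sigma q$ to the strictly convex function $F(\cdot,q^m)$.

In \eqref{tv} we may assume $p>0$. The right side, as a function of $v=q^m$, is the tangent line to $F(p,\cdot)$ at $v_1=(p/\sigma)^m$. Let $d(v)$ be the left side minus the right side. By \eqref{sign} there is $v_0\ge0$ such that $d$ is concave on $[0,v_0]$ and strictly convex on $[v_0,\infty)$, and $v_1>v_0$ by \eqref{kappa}. Hence $d>0$ on $[v_0,\infty)\setminus\{v_1\}$. Also $d(0)=(1-a(\sigma))p^n\ge0$ by \eqref{kappa}, so concavity gives $d>0$ on $(0,v_0]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent$\clubsuit$ \textbf{Proof of a).}
Let $h$ be admissible. At each point we apply Lemma~\ref{tangent} with $\sigma=\eta(u)$ and multiply by $w(u)$. By \eqref{char}, the first coefficient becomes a constant. We use \eqref{tp} if $c\ge0$, and \eqref{tv} if $c<0$, as \eqref{range} permits. Together with \eqref{hadamard} this gives
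\begin{equation}\label{point}
w(u)F(p,q^m)\ \ge\ C\lambda^n+B(u)\,p\,q^m\ \ge\ C\lambda^n+B(u)\,J_f,
\end{equation}
where
\[
\begin{array}{llll}
\lambda=q,&C=m\gamma,&B=n\,w\,k(\eta)\,\eta&\quad\text{if }c\ge0,\\[3pt]
\lambda=p/\eta(u),&C=-\gamma,&B=n\,w\,k(\eta)/\eta&\quad\text{if }c<0.
\end{array}
\]
Note that $B$ and $C$ are nonnegative and independent of $h$. By Lemma~\ref{free},
\begin{equation}\label{means}
\langle q^m\rangle\ge\langle j\rangle=1,\qquad\text{and for $c<0$,}\quad
\Big\langle\frac p{\eta(u)}\Big\rangle\ge\Big\langle\frac{u_t}{\eta(u)}\Big\rangle=\frac{G(U)}T=1.
\end{equation}
So H\"older's inequality gives $\langle\lambda^n\rangle\ge1$, with equality only if $\lambda=1$ a.e. Integrating \eqref{point} and using Lemma~\ref{free} once more, we obtain
\begin{equation}\label{bound}
\E[h]\ge\omega_m\Big(CT+\int_0^UB(s)\,ds\Big).
\end{equation}
For $h_c$ and its rotations we have $q=1$ and $J_f=p=\eta(u)$, so every step is an equality. This proves that they are minimizers.

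\medskip\noindent$\bullet$ \textbf{The case of equality.}
Suppose that equality holds in \eqref{bound}. Then \eqref{point} consists of equalities a.e., and $C\langle\lambda^n\rangle=C$. We claim that
\begin{equation}\label{eq}
p=\eta(u)\quad\text{and}\quad q=1\qquad\text{a.e.}
\end{equation}
If $c>0$, then $q=\lambda=1$, and Lemma~\ref{tangent} gives $p=\eta(u)$. If $c<0$, then $\lambda=1$ says that $p=\eta(u)$. Lemma~\ref{tangent} then gives $q\in\{0,1\}$, and $\langle q^m\rangle\ge1$ forces $q=1$. If $c=0$, then $\eta\equiv1$, $U=T$ and $B>0$, so $p=q$ and $J_f=q^n$. Hence $\langle q^n\rangle=U/T=1$, and again $q=1$. This proves \eqref{eq}.

\emph{The modulus.} For almost every $\xi$ we have $|u_t|\le\eta(u)$ for almost every $t$. So for each $\varepsilon>0$ the function $t\mapsto\int_0^{u(t,\xi)}(\eta(s)+\varepsilon)^{-1}ds$ is $1$-Lipschitz. Letting $\varepsilon\to0$, we see that $t\mapsto G(u(t,\xi))$ is $1$-Lipschitz. It runs from $0$ to $T$ on $[0,T]$, so it equals $t$. By continuity, $u=u_c(t)$ throughout $Z$.

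\emph{The direction.} Since $j\le q^m=1$ and $\langle j\rangle=1$, the second chain in \eqref{hadamard} consists of equalities a.e. Thus $\Theta_t=0$, and $D_\xi\Theta$ is an isometry a.e. So $\Theta$ is a map of $\Sp$ to itself that does not increase geodesic distances, that is,
\[
\Theta(\xi)\cdot\Theta(\zeta)\ge\xi\cdot\zeta\qquad(\xi,\zeta\in\Sp).
\]
It is onto because $h$ is. Such a map is an isometry, a classical fact which on the sphere is seen as follows. Given $\xi$, choose $\zeta$ with $\Theta(\zeta)=-\Theta(\xi)$. The inequality forces $\zeta=-\xi$, so $\Theta$ is odd. Replacing $\xi$ by $-\xi$ now reverses the inequality, so $\Theta$ preserves inner products. Hence $\Theta$ is the restriction of an orthogonal map $\mathcal T$, which is a rotation since $j=1$. Thus $h=\mathcal Th_c$.

\medskip\noindent$\clubsuit$ \textbf{Proof of b).}
Since $\sigma_n^2=m/(n-3)$, we have
\[
\frac{k(\sigma_n)(\sigma_n^2-1)}{k(0)}=\frac2{n-2}\Big(\frac{n-2}{n-3}\Big)^{n/2}.
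\]
So \eqref{thick} and \eqref{char} give $\min\eta>\sigma_n$. By \eqref{sign}, all the functions $F(\eta(s),\cdot)$, $0\le s\le U$, are strictly concave on $[0,v_*]$, where $v_*=(\min\eta/\sigma_n)^m>1$.

Let $\Phi:\Sp\to\Sp$ be the conformal diffeomorphism that corresponds to the dilation of $\R^m$ by a factor $\mu>1$ under stereographic projection, and let $v$ be its Jacobian. Then $\|D\Phi\|^2=m\,v^{2/m}$, and $v$ has mean value $1$ on $\Sp$. It is not constant, since it equals $\mu^{\pm m}$ at the poles. It tends to $1$ uniformly as $\mu\to1$, so we can fix $\mu$ with $v\le v_*$. The mapping $h(e^t\xi)=e^{u_c(t)}\Phi(\xi)$ is admissible, and Jensen's inequality gives
\begin{align*}
\E[h]&=\int_0^Tw(u_c)\int_\Sp F\big(\eta(u_c),v(\xi)\big)\,d\xi\,dt\\
&<\omega_m\int_0^Tw(u_c)\,F\big(\eta(u_c),1\big)\,dt=\E[h_c].
\end{align*}
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
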